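\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathbf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{H\"older stability at a fixed wavenumber in the inverse Schr\"odinger potential problem with power type nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a smooth coefficient of the equation $\Delta u+k^2u-V(x)u-c(x)u^m=0$ from boundary measurements at a single wavenumber, for any integer $m\ge2$. Once $k$ exceeds a finite threshold, the problem is shown to be H\"older stable, with exponent arbitrarily close to one and with no logarithmic term, provided that $c$ does not vanish where the coefficient is unknown. This holds for the nonlinear potential $c$ in dimensions $n\ge2$, and for the linear potential $V$ in dimensions $n\ge3$ when $c$ is known. The problem is not linearized and the potentials need not be small. The proof constructs focused beams whose harmonics, at the convergence threshold of the Born series, are asymptotically Gaussian wave packets of polynomial size. We also show that the estimate for $c$ fails if only small data are allowed.
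\end{abstract}

\section{Introduction}
\subsection{Background}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary. The classical inverse Schr\"odinger potential problem asks for $V$ in
\begin{equation}\label{eq_lin}
\Delta u+k^2u-V(x)u=0\quad\textrm{in }\Omega,
\end{equation}
given the boundary data of solutions. The potential is unique \cite{SU1987}, but its dependence on the data is only logarithmic \cite{A1988}, and no bound on finitely many derivatives of $V$ changes this \cite{M2001,KRS2021}. Increasing stability estimates \cite{I2011,ILX2020} soften the difficulty. For a data error $\epsilon$ they consist of a H\"older term and a negative power of $k+|\ln\epsilon|$. At any fixed $k$ the second term dominates as $\epsilon\to0$, and a logarithmic term is unavoidable \cite{KUW2021}. H\"older or Lipschitz estimates at a fixed wavenumber have required much more than smoothness, for instance finitely many unknowns \cite{AV2005}, or differences of potentials whose Fourier coefficients vanish or decay extremely fast at high frequencies \cite{LST2026}.

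Nonlinearity is known to help with uniqueness in elliptic inverse problems \cite{FO2020,LLLS2021}. Lu, Salo and Xu \cite{LSX2022} asked whether it also helps with stability. They considered
\begin{equation}\label{eq_main}
\Delta u+k^2u-V(x)u-c(x)u^m=0\quad\textrm{in }\Omega
\end{equation}
with $V=0$, an integer $m\ge2$ and complex valued $u$. They proved that the $m$th derivative at zero of the Dirichlet-to-Neumann (DtN) map determines $\mathcal F[c](\xi)=\int c\,\rme^{\rmi\xi\cdot x}\rmd x$ stably for $|\xi|\le(m+1)k$, whereas the linear equation gives $|\xi|\le2k$. Extensions are given in \cite{LZ2023,ZLX2024}. These works treat linearized problems, and their estimates retain the logarithmic term.

In this article we remove that term, for the full inverse problem and at a fixed finite wavenumber. To our knowledge, no H\"older estimate for \eqref{eq_main} on a class of finitely smooth potentials has been proved before.

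\subsection{Born series approach}\label{se1.2}

We need solutions of \eqref{eq_main} that are not small, and we label them by their incident fields, as in nonlinear scattering \cite{DMS2023,GKM2022}. Let $V$ and $c$ be complex valued and supported in a fixed compact set $\Omega_0\subset\Omega$. Let $\Phi$ be the outgoing fundamental solution of $-\Delta-k^2$. An \emph{incident field} is a solution $v\in C^1(\overline\Omega)$ of $\Delta v+k^2v=0$ in $\Omega$. The total field solves
\begin{equation}\label{eq_LS}
u+\Phi*(Vu+cu^m)=v\quad\textrm{in }\overline\Omega.
\end{equation}
Its Born series $u=\sum_{j\ge0}u_j$ is defined by $u_0+\Phi*(Vu_0)=v$ and
\begin{equation}\label{eq_Born}
u_j+\Phi*(Vu_j)=-\Phi*\Big(c\sum_{j_1+\dots+j_m=j-1}u_{j_1}\cdots u_{j_m}\Big),\qquad j\ge1.
\end{equation}
These linear equations are uniquely solvable for large $k$, see \eqref{eq_G}. We call $v$ \emph{admissible} if $\sum_j\|u_j\|_{L^\infty(\Omega)}<\infty$, and then we measure
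\begin{equation*}
\mathcal M_{V,c}(v)=(u,\partial_\nu u)|_{\partial\Omega}.
\end{equation*}
Green's formula recovers $v$ from $\mathcal M_{V,c}(v)$, so $\mathcal M_{V,c}$ parametrizes a part of the Cauchy data set of \eqref{eq_main}. Small fields give the graph of the usual DtN map near zero, whenever that map exists. We address the following problem.

\begin{quote}
{\bf Recover $c(x)$ or $V(x)$ from $\mathcal M_{V,c}$ at one wavenumber, with a H\"older modulus of continuity.}
\end{quote}

We compare two media $(V_1,c_1)$ and $(V_2,c_2)$ under the a priori assumptions
\begin{equation}\label{eq_apriori}
\begin{gathered}
\|c_1\|_{C^{n+1}}\le M_0,\qquad \|V_i\|_{C^s},\ \|c_i\|_{C^s}\le M_1\quad(i=1,2),\\
|c_1|\ge 1/M_0\quad\textrm{on }\supp(c_1-c_2)\cup\supp(V_1-V_2).
\end{gathered}
\end{equation}
The data error is
\begin{equation}\label{eq_eps}
\epsilon=\sup_v\|\mathcal M_{V_1,c_1}(v)-\mathcal M_{V_2,c_2}(v)\|_{L^2(\partial\Omega)^2},
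\end{equation}
where $v$ is admissible for both media and $\|v\|_{L^\infty(\Omega)}^{m-1}\le8mM_0k^2$.

The first main result (Theorem \ref{thm_c}) concerns the equation of \cite{LSX2022}, where $V_1=V_2=0$. For any $\vartheta<1$, if $s$ is large and $k$ is any fixed number above a threshold, then
\begin{equation*}
\|c_1-c_2\|_{L^\infty(\Omega)}\le C\epsilon^\vartheta.
\end{equation*}
The second main result (Theorem \ref{thm_V}) is the same estimate for $V_1-V_2$ when $c_1=c_2$ and $n\ge3$. Thus a known nonlinearity removes the exponential instability of the classical problem \eqref{eq_lin}. Proposition \ref{prop_small} shows that the first result is false for small data.

The mechanism is visible when $V=0$ and $c$ is constant. Put $q=m-1$ and $\alpha=2/q$. Then
\begin{equation}\label{eq_model}
u=A\rme^{\rmi kx_1}\big(1-z\rme^{\rmi qkx_1}\big)^{-\alpha},\qquad z=-\frac{cA^q}{2(m+1)k^2},
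\end{equation}
solves \eqref{eq_main} for $|z|<1$, and its $j$th harmonic has size $|z|^jj^{\alpha-1}$. As $|z|\to1$ the exponential decay in $j$ disappears. We prove that this persists for variable coefficients and focused beams, for all $j$ at once and with $k$ fixed. The harmonics then probe the medium at arbitrarily high frequencies and at polynomial cost.

Several ideas come from earlier work. Gaussian asymptotics for the terms of a power series solution, obtained by tuning finitely many parameters, appear in the construction of complex Navier--Stokes singularities by Li and Sinai \cite{LS2008}. Our treatment of the recursion resembles the contraction method for random trees \cite{NR2004}, and Lemma \ref{lem_w} is akin to Thom\'ee's estimates for convolution powers \cite{T1965}. The final interpolation follows Stefanov and Uhlmann \cite{StU2009}. In microscopy, the use of high harmonics for unlimited resolution was demonstrated by Gustafsson \cite{G2005}.

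The rest of the article has three parts. Section \ref{se2} introduces the beams and localizes their harmonics in frequency. Section \ref{se3} proves the Gaussian asymptotics. Section \ref{se4} contains the stability estimates and the counterexample for small data.

\section{Harmonics of a focused beam with an arbitrary power type nonlinearity}\label{se2}

In Sections \ref{se2} and \ref{se3} we take $(V,c)=(V_1,c_1)$. We fix a point $x_*$ with $|c(x_*)|\ge1/(2M_0)$ and a unit vector $e$, and use coordinates $x=(x_1,x')$ in which $x_*=0$ and $e=e_1$. Set
\begin{equation*}
h=k^{-1/3},\quad y=(x_1/h,\,x'/h^2),\quad a(y)=\frac{c(x)}{c(0)},\quad \sigma=\frac1{2m},\quad n_0=5n+4.
\end{equation*}
A large integer $B\ge8$ will be chosen later. We put $N=4B+16mn_0$ and assume $s\ge2N+n$. We write $\jb y=(1+|y|^2)^{1/2}$ and $D=-\rmi\nabla$, and fix a radial cutoff $0\le\chi\in C_c^\infty(\{|y|<1\})$ equal to $1$ for $|y|\le1/2$.

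Constants $C$ depend only on $n,m,\Omega,M_0$. Constants $C'$ may also depend on $B$ and on the number $K_0$ below. Constants $C_k$ may depend in addition on $k,s,M_1,\Omega_0$. None depends on $x_*$, $e$ or the individual potentials. Throughout, $h$ is small in terms of $n,m,\Omega,M_0,M_1,s,B,K_0$.

\subsection{The recursion for the harmonics}

Let $\chi_0\in C_c^\infty(\R^n)$ be radial and equal to $1$ for $|x|\le\operatorname{diam}\Omega+1$. On $\overline\Omega$ we may replace $\Phi*$ in \eqref{eq_LS} and \eqref{eq_Born} by $\mathcal G=(\chi_0\Phi)*=k^{-2}G(D/k)$. The multiplier satisfies
\begin{equation}\label{eq_G}
|G|\le Ck,\qquad G(\xi)=\frac1{|\xi|^2-1}+O\big((k\jb\xi)^{-\infty}\big)\quad\textrm{if }\big||\xi|-1\big|\ge\tfrac14,
\end{equation}
and the second relation may be differentiated. It follows by applying $-\Delta-k^2$ to $\chi_0\Phi$ and using non-stationary phase on $[\Delta,\chi_0]\Phi$. For the remaining $\xi$, the first bound follows in polar coordinates, since $k^{2-n}\Phi(x)$ and the spherical mean of $\rme^{\rmi k\xi\cdot x}$ are both $O(|kx|^{-(n-1)/2})$ for $|kx|\ge1$. In particular $\mathcal GV$ has norm $O(1/k)$ on $L^2$, which gives the unique solvability of \eqref{eq_Born}. Moreover $|G(\xi)|\le CG^*(\xi_1)$, where
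\begin{equation*}
G^*(t)=k\jb t^{-2}\ \textrm{ if }|t|\le\tfrac54,\qquad G^*(t)=\jb t^{-2}\ \textrm{ otherwise}.
\end{equation*}

Fix a smooth radial probability density $\varrho$ supported in the unit ball of $\R^{n-1}$, and define
\begin{equation*}
\gamma=\int\sqrt{1-h^2|\theta|^2}\,\varrho\rmd\theta,\qquad
\Theta(y)=\int\exp\Big(\rmi y_1\frac{\sqrt{1-h^2|\theta|^2}-\gamma}{h^2}+\rmi y'\cdot\theta\Big)\varrho\rmd\theta.
\end{equation*}
Then $\gamma=1+O(h^2)$, and $\rme^{\rmi\gamma kx_1}\Theta(y)$ solves the Helmholtz equation in $\R^n$. The function $\Theta$ has spectrum in $\{|\eta|\le2\}$, and $\Theta(0)=1$, $\nabla\Theta(0)=0$. Stationary phase gives $|\Theta|\le C\jb y^{-1/2}$. In $C^\infty_{\rm loc}$ we have $\Theta=\Theta_0+O(h^2)$, where $\Theta_0$ is the characteristic function of a smooth probability density on a paraboloid. Hence $|\Theta_0(y)|<1$ for $y\ne0$, and $\Sigma=-\nabla^2\Theta_0(0)$ is positive definite.

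Our incident fields are the \emph{beams}
\begin{equation}\label{eq_beam}
v=A\rme^{\rmi\gamma kx_1}\Theta_*(y),\qquad\Theta_*=(1+\lambda+\beta\cdot\nabla_y)\Theta,
\end{equation}
with $A,\lambda\in\mathbb C$, $\beta\in\mathbb C^n$ and $|\lambda|+|\beta|\le h^{1/3}$. Define $b_j$ by $(1-z)^{-\alpha}=\sum b_jz^j$, so that $b_j\asymp(j+1)^{\alpha-1}$. Guided by \eqref{eq_model}, we write
\begin{equation}\label{eq_uj}
u_j=Ab_jz^j\rme^{\rmi(1+qj)\gamma kx_1}F_j(y),\qquad z=-\frac{c(0)A^q}{2(m+1)\gamma^2k^2}.
\end{equation}
For $j\ge1$ let $(X_1,\dots,X_m)$ be a random vector of nonnegative integers with sum $j-1$, whose law is proportional to $b_{X_1}\cdots b_{X_m}$. Since $m\alpha=\alpha+2$, the normalizing constant is $b_jj(j+\alpha)/(\alpha(\alpha+1))$. Since $q\alpha=2$ and $\sigma<\alpha$,
\begin{equation}\label{eq_law}
\mathbb P_j(X_1=l)=\frac{\alpha(\alpha+1)(j-l)b_l}{j(j+\alpha)b_j}\quad(l<j),\qquad\E_j(X_1+1)^{-\sigma}\le Cj^{-\sigma}.
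\end{equation}
Let $\eta$ be dual to $y$, and put
\begin{equation*}
t_j(\eta)=(1+qj)\gamma+h^2\eta_1,\quad G_j(\eta)=G(t_j(\eta),h\eta'),\quad\Gamma_j=\gamma^2q^2j(j+\alpha)G_j.
\end{equation*}
Because $q^2\alpha(\alpha+1)=2(m+1)$, the Born recursion becomes
\begin{equation}\label{eq_rec}
F_0=E_0\Theta_*,\qquad F_j=E_j\Gamma_j(D)H_j,\qquad H_j=\E_j[aF_{X_1}\cdots F_{X_m}],
\end{equation}
where $E_j=(1+k^{-2}G_j(D)V)^{-1}$. In particular $F_j$ does not depend on $A$.

If $j\ge1$ and $|\eta|\le j/h$, then $t_j^2+h^2|\eta'|^2-1=\gamma^2q^2j(j+\alpha)+O(hj(1+|\eta|))$. Together with \eqref{eq_G} this gives
\begin{equation}\label{eq_Gamma}
t_j(\eta)\ge\tfrac34(j+1),\qquad|\Gamma_j(\eta)-1|\le Ch\frac{1+|\eta|}j\qquad\textrm{for }|\eta|\le j/h.
\end{equation}
For other $\eta$ we only know that $|\Gamma_j|\le Ckj^2$.

\subsection{Frequency localization}

For $f=\int\rme^{\rmi y\cdot\eta}\rmd\hat f(\eta)$, with $\hat f$ a finite measure, define
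\begin{equation*}
\|f\|_{j,r}=\int\Big(1+\frac{|\eta|}{\sqrt{j+1}}\Big)^r\rmd|\hat f|,\qquad\|f\|_j=\|f\|_{j,3}.
\end{equation*}
These norms are submultiplicative, decrease in $j$ and dominate $\|f\|_{L^\infty}$. They also satisfy $\|fg\|_{j,N}\le C'(\|f\|_{j,N}\|g\|_{j,0}+\|f\|_{j,0}\|g\|_{j,N})$. By \eqref{eq_apriori},
\begin{equation}\label{eq_a}
\|a\|_{0,N}\le C,\qquad\int|\eta|^r\rmd|\hat a|\le C(M_1,s)h^r\quad(1\le r\le s-n-1).
\end{equation}

To compensate for the large values of $\Gamma_j$, we use that each interaction moves the frequency $t_j$ to the right, and we choose a weight that decreases quickly in this direction. Let $\mathfrak b(t)=\min\{4,(\frac32-t)_+\}$ and
\begin{gather*}
\mu(t)=k^{2\mathfrak b(t)}\rme^{-B\arsinh t},\qquad\mu_j=1+(j+1)^B\mu,\\
\omega_j(\eta)=\Big(1+\frac{|\eta|}{\sqrt{j+1}}\Big)^N\mu_j(t_j(\eta)),\qquad[f]_j=\int\omega_j\rmd|\hat f|.
\end{gather*}
From $|\arsinh t'-\arsinh t|\le2\ln(1+|t'-t|)$ we get
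\begin{equation}\label{eq_mushift}
\mu(t')\le k^{2\min\{4,|t'-t|\}}(1+|t'-t|)^{2B}\mu(t).
\end{equation}
For $d\ge1$ and $x>0$ put $I_d(x)=x^{-2}(1+d/(2x))^{2-B}$. Using $d/x\le2(1+d/(2x))$ and comparing with an integral, we obtain
\begin{equation}\label{eq_sum}
\sum_{d\ge1}dI_d(x)\le\frac4{B-4}.
\end{equation}

\begin{lem}\label{lem_weight}
Let $0\le l\le j$, $d\ge1$, $t\in\R$ and $\zeta\in\R^n$. Put $t'=t+q\gamma d+h^2\zeta_1$ and $\mathcal R=G^*(t')\mu_j(t')/\mu_l(t)$. Then
\begin{equation*}
\mathcal R\le\begin{cases}
4(j+1)^{-2}+2\big(\frac{j+1}{l+1}\big)^BI_d(\jb t)&\textrm{if }|\zeta|\le d/h,\\[3pt]
C'\big(\frac{j+1}{l+1}\big)^Bhd^{-4}\big(|\zeta|/\sqrt d\big)^N&\textrm{if }|\zeta|>d/h.
\end{cases}
\end{equation*}
\end{lem}

\begin{proof}
Let $|\zeta|\le d/h$, so that $t'\ge t+d/2$. On $(-\infty,\frac54]$ we have $\mu\ge k^{1/2}3^{-B}\ge1$. Hence if $(j+1)^B\mu(t')<1$, then $t'>\frac54$ and $2\jb{t'}>j+1$, so $G^*(t')\le4(j+1)^{-2}$. In all cases it follows that
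\begin{equation*}
G^*(t')\mu_j(t')\le4(j+1)^{-2}+2(j+1)^BG^*(t')\mu(t').
\end{equation*}
The function $\mathfrak b$ is nonincreasing, and $\mathfrak b(t)\ge\mathfrak b(t')+\frac12$ if $|t'|\le\frac54$. Thus $G^*(t')\mu(t')\le\jb{t'}^{-2}\rme^{-B\tau}\mu(t)$, where $\tau=\arsinh t'-\arsinh t$. The first bound follows since $\jb{t'}\ge\rme^{-\tau}\jb t$ and $\rme^\tau\ge1+d/(2\jb t)$.

If $x=|\zeta|/\sqrt d>\sqrt d/h$, then $k\le x^3$ and $|t'-t|\le Cx^2$. By \eqref{eq_mushift}, $\mathcal R\le C'(\frac{j+1}{l+1})^Bx^{27+4B}$. Finally $x^{27+4B}\le x^{N-8}\le hd^{-4}x^N$.
\end{proof}

\begin{lem}\label{lem_E}
The operators $E_j-1$ have norm at most $h$ for $[\,\cdot\,]_j$ and for $\|\cdot\|_{j,r}$, $0\le r\le N$. Moreover $\|F_0\|_{0,N}\le C'$ and $\int_{|\eta|\ge3}\omega_0\rmd|\hat F_0|\le1$.
\end{lem}

\begin{proof}
Multiplication by $\rme^{\rmi\xi\cdot x}$ shifts $\eta$ by at most $h|\xi|$, and shifts $t_j$ by $\xi_1/k$. By convexity $k^{\min\{4,|\xi|/k\}}\le(1+|\xi|)^4$. So by \eqref{eq_mushift} each weight changes by at most a factor $(1+|\xi|)^{N+2B+8}$. Multiplication by $V$ is therefore bounded uniformly in $j$ and $k$. Since $k^{-2}|G_j|\le Ch^3$, a Neumann series gives the first two claims. The same argument bounds $E_0$ for the weight $\omega_0(\eta)(1+(|\eta|-2)_+/h)^{25}$. For that weight $\Theta_*$ has norm at most $C'k^8=C'h^{-24}$, which gives the last claim.
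\end{proof}

We now show that a bound on first moments implies a bound on high moments. Define the positive measures
\begin{equation*}
\pi_d=\frac1d\,|\hat a|*\sum_{j_2+\dots+j_m=d-1}b_{j_2}\cdots b_{j_m}|\hat F_{j_2}|*\cdots*|\hat F_{j_m}|.
\end{equation*}
The coefficients in the sum add up to $d$. Let $K_0,K\ge1$. If $\|F_l\|_{l,1}\le K_0$ and $\|F_l\|_{l,N}\le K(l+1)$ for $l<d$, then
\begin{equation}\label{eq_pi}
\int\Big(1+\frac{|\zeta|}{\sqrt d}\Big)\rmd\pi_d\le CK_0^q,\qquad\int\Big(\frac{|\zeta|}{\sqrt d}\Big)^N\rmd\pi_d\le C'Kd.
\end{equation}

\begin{prop}\label{prop_loc}
Let $B$ be large in terms of $K_0,n,m,\Omega,M_0$. There is a constant $K$ of type $C'$ with the following property. If $j\ge1$ and $\|F_l\|_{l,1}\le K_0$ for all $l<j$, then
\begin{equation*}
\|F_l\|_{l,N}\le K(l+1)\quad(l\le j),\qquad\|F_j-H_j\|_j\le C'hj^{-1/4}.
\end{equation*}
The required smallness of $h$ is independent of $j$.
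\end{prop}

\begin{proof}
Put $\mathfrak m_0=\int_{|\eta|\ge3}\omega_0\rmd|\hat F_0|\le1$ and $\mathfrak m_i=[F_i]_i$ for $i\ge1$. We take $K\ge1+\|F_0\|_{0,N}$ and prove $\sum_{i\le j}\mathfrak m_i\le K(j+1)$ by induction on $j$. The induction hypothesis gives \eqref{eq_pi} for $d\le j$.

Let $1\le i\le j$. By \eqref{eq_rec} and Lemma \ref{lem_E},
\begin{equation*}
\mathfrak m_i\le2\,\E_i\int\omega_i(\eta)|\Gamma_i(\eta)|\rmd|\hat a|(\eta^0)\prod_{r=1}^m\mathrm d|\hat F_{X_r}|(\eta^r),\qquad\eta=\eta^0+\dots+\eta^m.
\end{equation*}
Let $R\ge\max\{2N,3(m+1)\}$ be large in terms of $N$ and $m$. We split the integral into three parts.

\textbf{a)} $|\eta|\le R\sqrt{i+1}$. By \eqref{eq_Gamma}, $|\Gamma_i|\le C$ and $\mu_i(t_i)\le2$. The contribution is at most $C'$.

\textbf{b)} $|\eta|>R\sqrt{i+1}$ and $\eta^0$ is the longest of the $\eta^r$. Here $i+1\le|\eta|^2$ and $t_i\ge-|\eta|$, so $\omega_i|\Gamma_i|\le C'k^9|\eta^0|^{N+3B+4}$. By \eqref{eq_a} the contribution is at most $1$.

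\textbf{c)} $|\eta|>R\sqrt{i+1}$ and some $\eta^r$ with $r\ge1$ is the longest. At the cost of a factor $m$ we assume $r=1$. Then $|\eta^1|\ge R\sqrt{i+1}/(m+1)\ge3$. Condition on $X_1=l$, and put $d=i-l$ and $\zeta=\eta-\eta^1$. The variable $\zeta$ is integrated against $\pi_d$. Since $|\zeta|\le m|\eta^1|$ and $R$ is large,
\begin{equation*}
(1+|\zeta|/|\eta^1|)^N\le1+C'|\zeta|/|\eta^1|\le\min\{C',1+|\zeta|/\sqrt d\}.
\end{equation*}
We use this together with $(1+1/R)^N\le2$, \eqref{eq_law} and $b_l/b_i\le C(i+1)/(l+1)$. The result is
\begin{equation*}
\mathbb P_i(X_1=l)\,\omega_i(\eta)|\Gamma_i(\eta)|\le Cd\Big(\frac{l+1}{i+1}\Big)^{\frac N2-1}\min\Big\{C',1+\frac{|\zeta|}{\sqrt d}\Big\}\,\mathcal R\,\omega_l(\eta^1),
\end{equation*}
where $\mathcal R$ is as in Lemma \ref{lem_weight}, with indices $l,i$ and $t=t_l(\eta^1)$. Now fix $l$ and $\eta^1$, integrate in $\zeta$, and sum over $1\le d\le j-l$. By Lemma \ref{lem_weight}, \eqref{eq_pi}, \eqref{eq_sum} and $\frac N2-1\ge B$, the factor multiplying $\omega_l(\eta^1)$ is at most
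\begin{equation*}
CK_0^q\sum_dd\big(I_d(l+1)+I_d(\jb t)\big)+C'Kh\sum_dd^{-2}\le\frac{CK_0^q}B+C'Kh.
\end{equation*}

Adding the three parts, we obtain
\begin{equation*}
\sum_{i\le j}\mathfrak m_i\le1+C'j+\Big(\frac{CK_0^q}B+C'Kh\Big)\sum_{l<j}\mathfrak m_l.
\end{equation*}
Choose first $B\ge4CK_0^q$, then $K\ge2C'$, and then $h\le1/(4C'K)$. This closes the induction.

For the last claim, rewrite \eqref{eq_rec} as
\begin{equation}\label{eq_Htilde}
F_j=\Gamma_j(D)\tilde H_j,\qquad\tilde H_j=H_j-\frac{VF_j}{k^2\gamma^2q^2j(j+\alpha)}.
\end{equation}
By the first part, $\|\tilde H_j-H_j\|_{j,N}\le h/j$, $\|\tilde H_j\|_{j,0}\le C'$ and $\|\tilde H_j\|_{j,N}\le C'j$. H\"older's inequality gives $\|\tilde H_j\|_{j,4}\le C'j^{4/N}$. Splitting at $|\eta|=j/h$ and using \eqref{eq_Gamma}, we conclude that
\begin{equation*}
\|(\Gamma_j(D)-1)\tilde H_j\|_j\le C'hj^{-\frac12+\frac4N}+C'kj^3(h/\sqrt j)^{N-3}\le C'hj^{-1/4}.\qedhere
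\end{equation*}
\end{proof}

The same weights control the linearized equation as $|z|\to1$. Let $\mathcal A$ be the Banach algebra of functions of $x$ with norm $\int(1+\max\{0,-\xi_1\})^B\rmd|\hat f|(\xi)$.

\begin{lem}\label{lem_inv}
Let $B$ be large as above, and suppose that $\|F_l\|_{l,1}\le K_0$ for all $l$. If $J\ge1$ and $|z|\le1-1/J$, then $u=\sum u_j$ satisfies
\begin{equation*}
\|u\|_{\mathcal A}\le C_kJ^3,\qquad\big\|\big(1+\mathcal G(V+mcu^q)\big)^{-1}\big\|_{\mathcal A\to\mathcal A}\le C_kJ^B.
\end{equation*}
\end{lem}

\begin{proof}
If $t_j(\eta)<0$, then $|\eta|\ge j+1$, so $|t_j|\le|\eta|\le|\eta|^2/(j+1)$. Hence $\|u_j\|_{\mathcal A}\le C_kb_j|z|^j\|F_j\|_{j,2B}\le C_k(j+1)^2|z|^j$. This gives the first bound. Next,
\begin{equation*}
k^{-2}cu^q=-2(m+1)\gamma^2\sum_{d\ge1}dz^d\rme^{\rmi qd\gamma kx_1}\Pi_d(y),\qquad|\hat\Pi_d|\le\pi_d.
\end{equation*}
Consider the norm $\int\mu_j(\xi_1/k)\rmd|\hat f|(\xi)$, which lies between $C_k^{-1}\|f\|_{\mathcal A}$ and $C_k(j+1)^B\|f\|_{\mathcal A}$. Apply Lemma \ref{lem_weight} with $l=j$, together with \eqref{eq_sum} and \eqref{eq_pi}, and treat $\mathcal GV$ as in Lemma \ref{lem_E}. Since $\sum d|z|^d\le J^2$, the operator $f\mapsto\mathcal G((V+mcu^q)f)$ is bounded in this norm by
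\begin{equation*}
CK_0^q\big(J^2(j+1)^{-2}+B^{-1}\big)+C'Kh.
\end{equation*}
This is at most $\frac34$ when $j$ is about a large constant times $J$. A Neumann series completes the proof.
\end{proof}

\section{Gaussian asymptotics of the high harmonics}\label{se3}

By Proposition \ref{prop_loc}, the recursion \eqref{eq_rec} is close to $F_j=H_j$. The latter is solved by $F_j=U(aU^q)^j$ for any function $U$. We take a complex quadratic form $Q$ with $|\lambda|+|\beta|+|Q|\le h^{1/3}$ and set
\begin{equation*}
U=\Theta+\chi\cdot\big(Q(y)-q^{-1}\nabla a(0)\cdot y\big),\qquad w=aU^q.
\end{equation*}
Then $U(0)=w(0)=1$, $\nabla w(0)=0$, and $\|U\|_{0,n+3}+\|w\|_{0,n+3}\le C$. Let $Tf$ denote the Taylor polynomial of degree two of $f$ at $y=0$.

\begin{lem}\label{lem_w}
We have $|w|\le\jb y^{-1/C}$, and $\|w^j\|_j\le C$ for all $j\ge0$. There is $j_1\le C$ such that for $j\ge j_1$,
\begin{align}
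\|w^jT(w^{-l}f)\|_j&\le C(1+l/j)\|f\|_l&&(l\ge0),\label{eq_w1}\\
\|w^{j-l}f-w^jT(w^{-l}f)\|_j&\le C\big((l+1)/j\big)^{3/2}\|f\|_l&&(0\le l\le j/2).\label{eq_w2}
\end{align}
\end{lem}

\begin{proof}
As $h\to0$, $w\to\Theta_0^q$ in $C^3_{\rm loc}$, uniformly in all parameters. So $|w|\le1-|y|^2/C$ near $0$, and $|w|$ stays uniformly below $1$ on compact sets away from $0$. Together with $|w|\le C\jb y^{-1/2}$, this proves the first claim.

Now use Leibniz' rule, the bound $|\nabla w|\le C|y|$, and the fact that $(1+t/d)^d$ increases with $d$ for $t\ge0$. We find $d_0\le C$ such that
\begin{equation}\label{eq_wd}
|\nabla^i(w^d)(y)|\le Cd^{i/2}\jb{\sqrt d\,y}^{-n-5}\qquad(d\ge d_0,\ i\le n+3).
\end{equation}
In particular $|\nabla^i(w^d)|\le C(d+1)^{i/2}$ for all $d\ge0$. By the Cauchy--Schwarz inequality, $\|f\|_j\le C\|f(\cdot/\sqrt j)\|_{H^{n+3}}$. This bounds $\|w^j\|_j$ for $j\ge d_0$, and submultiplicativity covers $j<d_0$.

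Take $j_1=2d_0$. By superposition it suffices to prove \eqref{eq_w1} and \eqref{eq_w2} for $f=\rme^{\rmi y\cdot\eta}$. Put $t=(\sqrt{l+1}+|\eta|)/\sqrt j$. The coefficients of degree $i$ of $P(y)=T(w^{-l}f)(y/\sqrt j)$ are $O(t^i)$. Hence the left side of \eqref{eq_w1} is at most $C(1+t)^2$, which proves \eqref{eq_w1}.

For \eqref{eq_w2} we need the bound $Ct^3$. If $t\ge1$, it follows from the triangle inequality. If $t<1$, consider $g(y)=f(y/\sqrt j)-w^l(y/\sqrt j)P(y)$. It satisfies $Tg=0$ and $|\nabla^ig|\le Ct^3\jb y^2$ for $3\le i\le n+3$. By Taylor's formula, $|\nabla^ig|\le Ct^3\jb y^5$ for all $i\le n+3$. Then \eqref{eq_wd} gives $\|w^{j-l}(\cdot/\sqrt j)g\|_{H^{n+3}}\le Ct^3$.
\end{proof}

The recursion linearized at $Uw^j$ has finitely many non-decaying modes. The next lemma gives the conditions that remove them.

\begin{lem}\label{lem_linrec}
There are numbers $0<g_l\le C(l+1)^{-2}$, depending only on $m$ and with $g_0=1$, for which the following holds. Suppose that $\|f_l\|_l\le\tau(l+1)^{-\sigma}$ for all $l\ge0$ and that
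\begin{equation}\label{eq_mod}
\sum_{l\ge0}g_lT(w^{-l}f_l)=0.
\end{equation}
Then the solution of
\begin{equation}\label{eq_linrec}
\rho_0=f_0,\qquad\rho_j=m\E_j[w^{j-X_1}\rho_{X_1}]+f_j\quad(j\ge1)
\end{equation}
satisfies $\|\rho_j\|_j\le C\tau(j+1)^{-\sigma}$.
\end{lem}

\begin{proof}
We first solve the scalar recursion with $w=1$. Its homogeneous version is solved by $1+qj$, because $m\E_jX_1=j-1$. Put
\begin{equation*}
Y_j=\sum_{l<j}(j-l)b_l(1+ql)\asymp j^{\alpha+2},\qquad Z_j=\sum_{l<j}(j-l)b_l\rho_l.
\end{equation*}
By \eqref{eq_law} the recursion reads $\rho_j=(1+qj)Z_j/Y_j+f_j$. The second differences of $Y_j$ and $Z_j$ are $b_j(1+qj)$ and $b_j\rho_j$. Therefore
\begin{equation*}
Z_{j+1}Y_j-Z_jY_{j+1}=\sum_{l=1}^jb_lY_lf_l.
\end{equation*}
Divide by $Y_jY_{j+1}$ and sum, starting from $Z_1/Y_1=f_0$. This gives the case $w=1$ of
\begin{equation}\label{eq_Green}
\rho_j=f_j+(1+qj)\sum_{l<j}(g_l-g_{l,j})w^{j-l}f_l,\qquad g_{l,j}=b_lY_l\sum_{i\ge j}\frac1{Y_iY_{i+1}},
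\end{equation}
where $g_0=1$ and $g_l=g_{l,l}$ for $l\ge1$. Note that $0\le g_{l,j}\le Cj^{-2}$ for $l\le j$. The general case follows pointwise by considering $w^{-j}\rho_j$, and by continuity at $w=0$.

For $j<j_1$ the claim is immediate from \eqref{eq_Green}, so let $j\ge j_1$. The terms containing $g_{l,j}$, and the terms with $l>j/2$, contribute at most $C\tau j^{-1}\sum_{l<j}(l+1)^{-\sigma}\le C\tau j^{-\sigma}$. In the other terms we replace $w^{j-l}f_l$ by $w^jT(w^{-l}f_l)$. By \eqref{eq_w2} the error is at most
\begin{equation*}
C\tau j^{-1/2}\sum_{l\le j/2}(l+1)^{-1/2-\sigma}\le C\tau j^{-\sigma}.
\end{equation*}
By \eqref{eq_mod}, what remains is $-(1+qj)\sum_{l>j/2}g_lw^jT(w^{-l}f_l)$. By \eqref{eq_w1}, its norm is at most $C\tau\sum_{l>j/2}l^{-1-\sigma}\le C\tau j^{-\sigma}$.
\end{proof}

By Lemma \ref{lem_w} we can fix $K_0\le C$ with $1+\|Uw^j\|_j\le K_0$ for all $j$. We then fix $B$ as in Section \ref{se2}. From now on $B$, $N$ and all constants $C'$ depend only on $n,m,\Omega,M_0$.

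\begin{thm}\label{thm_harm}
For all sufficiently large $k$ there are $\lambda,\beta,Q$ with $|\lambda|+|\beta|+|Q|\le C\sqrt h$ such that, for every $j\ge0$,
\begin{equation*}
\|F_j-Uw^j\|_j\le C\sqrt h\,(j+1)^{-\sigma},\qquad\|F_j\|_j\le K_0,\qquad\|F_j\|_{j,N}\le C(j+1).
\end{equation*}
\end{thm}

\begin{proof}
For parameters in the ball $|\lambda|+|\beta|+|Q|\le h^{1/3}$, put $\rho_j=F_j-Uw^j$ and \emph{define} $f_j$ by \eqref{eq_linrec}. Let $\tilde f_0=f_0$. For $j\ge1$ let $\tilde f_j$ be the radial projection of $f_j$ onto the ball $\{\|f\|_j\le\sqrt h(j+1)^{-\sigma}\}$. Each $\tilde f_j$ depends continuously on the parameters.

By Lemma \ref{lem_E}, $f_0=(\lambda+\beta\cdot\nabla)\Theta-\chi Q+O(h)$ in $\|\cdot\|_0$. Consider the linear map
\begin{equation*}
\mathcal L(\lambda,\beta,Q)=T\big((\lambda+\beta\cdot\nabla)\Theta\big)-Q.
\end{equation*}
Its constant term is $\lambda$ and its linear term is $\nabla^2\Theta(0)\beta\cdot y$. So it is an isomorphism onto the polynomials of degree at most two, and $\|\mathcal L^{-1}\|\le C$. The series $\sum_{l\ge1}g_lT(w^{-l}\tilde f_l)$ has terms $O(\sqrt h\,l^{-1-\sigma})$ and converges uniformly. Thus condition \eqref{eq_mod} for the sequence $(\tilde f_l)$ says that $\mathcal L(\lambda,\beta,Q)$ equals a continuous function of the parameters of size $O(\sqrt h)$. Brouwer's theorem provides a solution, and this solution is $O(\sqrt h)$. We fix it. Then also $\|f_0\|_0\le C\sqrt h$.

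We show by induction that $\tilde f_j=f_j$. Suppose this holds for all indices below $j$. Lemma \ref{lem_linrec}, applied to $(\tilde f_l)$, gives $\|\rho_l\|_l\le C\sqrt h(l+1)^{-\sigma}\le1$ for $l<j$. Hence $\|F_l\|_l\le K_0$ for $l<j$, and Proposition \ref{prop_loc} applies. Expanding the product in $H_j$ and using $aU^q=w$, we get
\begin{equation*}
H_j=Uw^j+m\E_j[w^{j-X_1}\rho_{X_1}]+\mathcal Q_j,
\end{equation*}
where each term of $\mathcal Q_j$ contains at least two factors $\rho_{X_r}$. By \eqref{eq_law}, $\|\mathcal Q_j\|_j\le Chj^{-\sigma}$. Since $\sigma\le\frac14$,
\begin{equation*}
\|f_j\|_j=\|F_j-H_j+\mathcal Q_j\|_j\le Chj^{-\sigma}\le\sqrt h(j+1)^{-\sigma}.
\end{equation*}
So $\tilde f_j=f_j$. The theorem now follows from Lemma \ref{lem_linrec} and Proposition \ref{prop_loc}.
\end{proof}

For each $(x_*,e)$ we fix such parameters. No regularity of this choice in $(x_*,e)$ is needed. If $|z|<1$, the beam \eqref{eq_beam} is admissible for $(V_1,c_1)$. It also obeys the amplitude bound in \eqref{eq_eps}, because $|A|^q\le6mM_0k^2$ and $|\Theta_*|\le1+C\sqrt h$.

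The integral identity of Section \ref{se4} involves $u^{\kappa+1}$ with $\kappa\in\{1,m\}$. Define $b_j'$ and $W_j$ by $(1-z)^{-\alpha(\kappa+1)}=\sum b_j'z^j$ and
\begin{equation}\label{eq_W}
u^{\kappa+1}=A^{\kappa+1}\sum_{j\ge0}b_j'z^j\rme^{\rmi(\kappa+1+qj)\gamma kx_1}W_j(y).
\end{equation}
Let $\Psi(y)=\exp(-\frac q2\Sigma y\cdot y)$ and $\|\psi\|_{\mathcal S}=\max_{i\le n_0}\sup_y\jb y^{n_0}|\nabla^i\psi(y)|$.

\begin{cor}\label{cor_W}
There is $j_0\le C_k$ such that for $j\ge j_0$,
\begin{equation*}
\|(\chi W_j)(\cdot/\sqrt j)-\Psi\|_{\mathcal S}\le C\sqrt h,\qquad|(1-\chi)W_j|\le C_kj^{-N/4}.
\end{equation*}
\end{cor}

\begin{proof}
We first localize in space. Put $\phi_j(y)=1+(j+1)\min\{|y|^2,1\}$. By Theorem \ref{thm_harm} and Lemma \ref{lem_w}, the bound $|F_j|\le C_k\phi_j^{-r}$ holds for all $j$ when $r=\sigma$. Suppose it holds for some $r\ge\sigma$. In $H_j$, use it for the factor with the largest index. For one other factor, of index $l$, use $\phi_l^{-\sigma}\le(\frac{j+1}{l+1})^\sigma\phi_j^{-\sigma}$. By \eqref{eq_law} and \eqref{eq_Htilde} we obtain $|\tilde H_j|\le C_k\phi_j^{-r-\sigma}$. Since $\|\tilde H_j\|_{j,N}\le Cj$,
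\begin{equation*}
F_j=\chi(D/j)\Gamma_j(D)\tilde H_j+O(C_kj^{3-N/2})\quad\textrm{in }L^\infty.
\end{equation*}
By \eqref{eq_G} and \eqref{eq_Gamma}, the symbols $\chi(\eta)\Gamma_j(j\eta)$ form a bounded subset of $C_c^\infty$. Also $\phi_j(y)\le2\phi_j(y-\tilde y)(1+(j+1)|\tilde y|^2)$. So the convolution operator above preserves bounds by powers of $\phi_j$, and $r$ improves to $\min\{r+\sigma,N/4\}$. After finitely many steps, $|F_j|\le C_k\phi_j^{-N/4}$.

The function $W_j$ is an average of products of $\kappa+1$ factors $F_l$ whose indices add up to $j$. The second bound in \eqref{eq_law} holds for this average too, because $b_l(l+1)^{-\sigma}$ is comparable to the $l$th coefficient of $(1-z)^{\sigma-\alpha}$. Hence
\begin{equation*}
|W_j-U^{\kappa+1}w^j|\le Cj^{-\sigma},\qquad|W_j|\le C_k\phi_j^{-N/4},\qquad\|W_j\|_{j,N}\le Cj.
\end{equation*}
This proves the second claim.

Let $\Psi_w(y)=\exp(\frac12\nabla^2w(0)y\cdot y)$. Since $\nabla^2w(0)=-q\Sigma+O(\sqrt h)$, we have $\|\Psi_w-\Psi\|_{\mathcal S}\le C\sqrt h$. For large $j$,
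\begin{equation*}
|U^{\kappa+1}w^j-\Psi_w^j|\le C(|y|+j|y|^3)\jb y^{-(j-1)/C}\le Cj^{-1/2}.
\end{equation*}
Thus $R_j=(\chi W_j)(\cdot/\sqrt j)-\Psi_w$ is bounded by $Cj^{-\sigma}$ and by $C_k\jb y^{-N/2}$, and so by $C_kj^{-\sigma/2}\jb y^{-N/4}$. Moreover $\|R_j\|_{C^N}\le Cj$. Interpolating on unit balls and using $n_0/N\le\sigma/8$, we get $\|R_j\|_{\mathcal S}\le C_kj^{-\sigma/8}$. This is at most $\sqrt h$ for $j\ge j_0$.
\end{proof}

\section{H\"older stability of the inverse Schr\"odinger potential problem}\label{se4}

\subsection{Stability estimates}

Recall that the potentials are supported in $\Omega_0$ and that $\epsilon$ is defined by \eqref{eq_eps}.

\begin{thm}\label{thm_c}
Let $n\ge2$ and $m\ge2$ be integers, $M_0\ge1$ and $0<\vartheta<1$. There is an integer $s=s(n,m,\Omega,M_0,\vartheta)$, and for every $M_1$ there is $k_0$, such that the following holds for each $k\ge k_0$. If $V_1=V_2=0$ and $c_1,c_2$ satisfy \eqref{eq_apriori}, then
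\begin{equation*}
\|c_1-c_2\|_{L^\infty(\Omega)}\le C_k\epsilon^\vartheta.
\end{equation*}
The constant $C_k$ depends only on $k,n,m,\Omega,\Omega_0,M_0,M_1,\vartheta$.
\end{thm}

\begin{thm}\label{thm_V}
Let $n\ge3$, and let $m,M_0,M_1,\vartheta,s,k$ be as in Theorem \ref{thm_c}. If $c_1=c_2$ and \eqref{eq_apriori} holds, then
\begin{equation*}
\|V_1-V_2\|_{L^\infty(\Omega)}\le C_k\epsilon^\vartheta.
\end{equation*}
\end{thm}

We prove both theorems together. Put $(p,\kappa)=(c_2-c_1,m)$ for the first and $(p,\kappa)=(V_2-V_1,1)$ for the second. The two equations then differ by the term $pu^\kappa$. Write
\begin{equation*}
\delta=\|p\|_{L^\infty},\qquad\delta_1=\|p\|_{C^{B+n+1}}.
\end{equation*}
Bounded frequencies of $p$ are controlled by small data, in the standard way.

\begin{lem}\label{lem_low}
For all $R,\tau>0$ we have $\sup_{|\xi|\le R}|\mathcal F[p](\xi)|\le C_{k,R,\tau}\,\epsilon+\tau\delta$.
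\end{lem}

\begin{proof}
If $\|tv\|_{L^\infty}\le1/C_k$, then by the contraction principle $tv$ is admissible for both media, and the data are holomorphic in $t$. Cauchy's estimate bounds the coefficient of $t^\kappa$ in their difference by $C_k\epsilon\|v\|_{L^\infty}^\kappa$.

Let $\kappa=m$. This coefficient is the Cauchy data of $-\Phi*(pv^m)$. Green's formula and polarization give
\begin{equation*}
\Big|\int_\Omega pv_1\cdots v_{m+1}\rmd x\Big|\le C_k\epsilon\prod_i\|v_i\|_{C^1(\overline\Omega)}
\end{equation*}
for any incident fields $v_i$. As in \cite{LSX2022} we take $v_i=\rme^{\rmi\zeta_i\cdot x}$. Put $\tilde\xi=\xi-qke_1$, let $e^\perp$ be a unit vector orthogonal to $\tilde\xi$, and choose
\begin{equation*}
\zeta_{1,2}=\tfrac12\tilde\xi\pm\big(k^2-\tfrac14|\tilde\xi|^2\big)^{1/2}e^\perp,\qquad\zeta_3=\dots=\zeta_{m+1}=ke_1.
\end{equation*}
Then $\zeta_i\cdot\zeta_i=k^2$ and $\sum\zeta_i=\xi$, which proves the claim.

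Let $\kappa=1$ and $n\ge3$. Suppose that $\varphi_i\in C^1(\overline\Omega)$ solves \eqref{eq_lin} with potential $V_i$. Using the incident field $v=\varphi_2+\Phi*(V_2\varphi_2)$ and Green's formula, we get $|\int p\varphi_1\varphi_2\rmd x|\le C_k\epsilon\|\varphi_1\|_{C^1}\|\varphi_2\|_{C^1}$. By \cite{SU1987}, on a ball containing $\overline\Omega$ there are such solutions of the form $\varphi_i=\rme^{\rmi\zeta_i\cdot x}(1+r_i)$, with $\zeta_1+\zeta_2=\xi$, with $|\zeta_1|=|\zeta_2|$ as large as we please, and with $\|r_i\|_{L^2}\le C_k/|\zeta_i|$. Their $C^1(\overline\Omega)$ norms are bounded in terms of $|\zeta_i|$ by interior regularity. It remains to fix $|\zeta_i|$ large in terms of $k,R,\tau$.
\end{proof}

High frequencies are controlled by the harmonics. Let $S_e=h\,e\otimes e+h^2(I-e\otimes e)$, so that $x=x_*+S_ey$. We write $\Psi_e$ for the Gaussian $\Psi$ attached to the direction $e$. It is invariant under rotations about $e$, since $\varrho$ is radial. Define
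\begin{equation*}
P_j(x_*,e)=\int p(x)\,\rme^{\rmi(\kappa+1+qj)\gamma ke\cdot(x-x_*)}W_j\big(S_e^{-1}(x-x_*)\big)\rmd x,
\end{equation*}
where $W_j$ belongs to the beam with focus $x_*$ and direction $e$. Let $P^*_J$ be the supremum of $|P_j(x_*,e)|$ over $j\le J$, $|e|=1$ and $|c_1(x_*)|\ge1/(2M_0)$.

\begin{lem}\label{lem_frame}
For large $k$ and every $J\ge1$,
\begin{equation*}
\delta\le C_k\big(\epsilon+J^{2n}P^*_J+J^{n+1-s/2}\big).
\end{equation*}
\end{lem}

\begin{proof}
For $|\xi|\ge1$ put $e=\xi/|\xi|$, $j(\xi)=\lceil|\xi|/(q\gamma k)\rceil$ and $L_\xi=j(\xi)^{-1/2}S_e$. Define
\begin{equation*}
(p,\psi)_{x,\xi}=\int p(x+L_\xi y)\rme^{\rmi\xi\cdot L_\xi y}\psi(y)\rmd y,\qquad\mathcal N(\xi)=\sup_{x\in\R^n,\ \|\psi\|_{\mathcal S}\le1}|(p,\psi)_{x,\xi}|.
\end{equation*}
Clearly $\mathcal N\le C\delta$. Integrating $\rme^{\rmi\xi\cdot x}(p,\chi)_{x,\xi}$ in $x$ shows that $|\mathcal F[p](\xi)|\le C\mathcal N(\xi)$.

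Let $\|\psi\|_{\mathcal S}\le1$. The inversion formula for the windowed Fourier transform, with integration by parts in its coefficients, gives
\begin{equation*}
\psi(y)=\iint\mathfrak c(y_0,\eta)\rme^{\rmi\eta\cdot y}\Psi_e(y-y_0)\rmd y_0\rmd\eta,\qquad|\mathfrak c|\le C\jb{y_0}^{-n_0}\jb\eta^{-n_0}.
\end{equation*}
Since $(n_0-n)/4=n+1$, the region $|\eta|>|\xi|^{1/4}$ contributes $O(|\xi|^{-n-1}\delta)$ to $(p,\psi)_{x,\xi}$. Therefore
\begin{equation}\label{eq_NI}
\mathcal N(\xi)\le C\sup|\mathcal I|+C|\xi|^{-n-1}\delta,\qquad\mathcal I=\int p(\tilde x+L_\xi y)\rme^{\rmi\tilde\xi\cdot L_\xi y}\Psi_e(y)\rmd y.
\end{equation}
The supremum is over $\tilde x\in\R^n$ and $\tilde\xi=\xi+L_\xi^{-1}\eta$ with $|\eta|\le|\xi|^{1/4}$, so that $|\tilde\xi-\xi|\le C_k|\xi|^{3/4}$.

Let $|\xi|\ge R_0$, where $R_0$ is a large constant of type $C_k$. Then $|L_\xi\tilde\xi|\ge|\xi|^{1/2}/C_k$, and integration by parts gives
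\begin{equation}\label{eq_Iapriori}
|\mathcal I|\le C_k|\xi|^{-s/2}.
\end{equation}
In particular $\mathcal N_*=\sup_{|\xi|\ge1}|\xi|^{n+1}\mathcal N(\xi)$ is finite. We claim that for $R_0\le|\xi|\le J$,
\begin{equation}\label{eq_Idata}
|\mathcal I|\le C_k|\xi|^{n/2-1}\cdot|\xi|\,P^*_J+C\sqrt h\,\mathcal N(\tilde\xi)+C_k|\xi|^{-n-1}\delta.
\end{equation}
If $|c_1(\tilde x)|<1/(2M_0)$, then $\operatorname{dist}(\tilde x,\supp p)\ge1/C$ by \eqref{eq_apriori}, and the decay of $\Psi_e$ proves the claim.

Otherwise put $\tilde e=\tilde\xi/|\tilde\xi|$ and $j=j(\tilde\xi)$, so that $j_0\le j\le|\xi|$. A change of variables gives $\mathcal I=(p,\psi_1)_{\tilde x,\tilde\xi}$, where $\psi_1=|\det O|\,\Psi_e(O\,\cdot)$ and $O=L_\xi^{-1}L_{\tilde\xi}$. As $|\xi|\to\infty$, we have $O\to I$ and $\tilde e-e\to0$ uniformly. So we may assume $\|\psi_1-\Psi_{\tilde e}\|_{\mathcal S}\le\sqrt h$. On the other hand, Corollary \ref{cor_W} gives
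\begin{equation*}
\frac{P_j(\tilde x,\tilde e)}{\det L_{\tilde\xi}}=(p,\psi_2)_{\tilde x,\tilde\xi}+O\big(C_kj^{\frac n2-\frac N4}\delta\big),\qquad\psi_2(y)=\rme^{\rmi\zeta\cdot y}(\chi W_j)(y/\sqrt j),
\end{equation*}
where $\zeta=L_{\tilde\xi}((\kappa+1+qj)\gamma k\tilde e-\tilde\xi)=O(C_kj^{-1/2})$. The same corollary yields $\|\psi_2-\Psi_{\tilde e}\|_{\mathcal S}\le C\sqrt h$ when $R_0$ is large. Thus $\|\psi_1-\psi_2\|_{\mathcal S}\le C\sqrt h$, and \eqref{eq_Idata} follows.

Combining \eqref{eq_NI}--\eqref{eq_Idata}, we obtain
\begin{equation*}
\mathcal N_*\le C\sqrt h\,\mathcal N_*+C_k\big(\delta+J^{2n}P^*_J+J^{n+1-s/2}\big).
\end{equation*}
The constant $C$ does not depend on $k$, so the first term can be absorbed when $k$ is large. Finally, Fourier inversion gives, for $R\ge1$,
\begin{equation*}
\delta\le CR^n\sup_{|\xi|\le R}|\mathcal F[p](\xi)|+CR^{-1}\mathcal N_*.
\end{equation*}
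Choose $R$ large enough to absorb the term $C_kR^{-1}\delta$. Then apply Lemma \ref{lem_low} with $\tau$ small.
\end{proof}

It remains to bound $P^*_J$ by the data. We use an Alessandrini type identity at the large solution.

\begin{lem}\label{lem_id}
Let $L=4(B+3m)$ and $J\ge4$, and suppose that $J^L\delta_1\le1/C_k$ for a sufficiently large $C_k$. Then all beams with $|z|\le1-2/J$ are admissible for both media, their two sets of data differ by at most $C_kJ^L\delta_1$, and
\begin{equation*}
P^*_J\le C_kJ^L(\epsilon+\delta_1^2).
\end{equation*}
\end{lem}

\begin{proof}
Let $|z|<1-1/J$, and let $u$ be the total field in the first medium. The function $u+r$ solves \eqref{eq_LS} for the second medium if
\begin{equation}\label{eq_r}
r+\mathcal G\big((V_1+mc_1u^q)r\big)=-\mathcal G\big(pu^\kappa+\mathcal E(r)\big),
\end{equation}
where
\begin{equation*}
\mathcal E(r)=p\big((u+r)^\kappa-u^\kappa\big)+c_1\big((u+r)^m-u^m-mu^qr\big).
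\end{equation*}
Put $L_0=B+3m$, and note that $\|p\|_{\mathcal A}\le C\delta_1$. By Lemma \ref{lem_inv}, \eqref{eq_r} is a fixed point equation in $\mathcal A$. On a ball of radius $\tau\le1$, the map is bounded by $C_kJ^{L_0}(\delta_1+\tau^2)$ and has Lipschitz constant at most $C_kJ^{L_0}(\delta_1+\tau)$. So it is a contraction of the ball of radius $\tau=2C_kJ^{L_0}\delta_1$.

The fixed point $r$ is holomorphic in $A$ on the disc $\{|z|<1-1/J\}$ and vanishes at $A=0$. Comparing powers of $A$ in \eqref{eq_LS} shows that the Taylor series of $u+r$ is the Born series of the second medium. This proves admissibility. Equation \eqref{eq_r} also gives $\|r\|_{C^1(\overline\Omega)}\le C_kJ^L\delta_1$.

The function $\varphi=A\partial_Au$ solves $(\Delta+k^2-V_1-mc_1u^q)\varphi=0$ in $\Omega$. By \eqref{eq_uj}, $|u|\le C_kJ^2$ and $|\varphi|\le C_kJ^3$. Differentiating \eqref{eq_LS} in $A$ then gives $\|\varphi\|_{C^1(\overline\Omega)}\le C_kJ^{3m}$. By Green's formula,
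\begin{equation*}
\int_\Omega pu^\kappa\varphi\rmd x=\int_{\partial\Omega}(\varphi\,\partial_\nu r-r\,\partial_\nu\varphi)\rmd S-\int_\Omega\mathcal E(r)\varphi\rmd x.
\end{equation*}
The right side is bounded by $C_kJ^L(\epsilon+\delta_1^2)$. By \eqref{eq_W}, the left side equals
\begin{equation*}
A^{\kappa+1}\sum_{j\ge0}\frac{\kappa+1+qj}{\kappa+1}\,b_j'z^jP_j(x_*,e).
\end{equation*}
Apply Cauchy's estimate on the circle $|z|=1-2/J$. There $|A|\ge1/C_k$ and $|z|^{-j}\le C$ for $j\le J$. Since $(j+1)b_j'\ge1/C$, the bound for $P_J^*$ follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_c} and \ref{thm_V}]
The numbers $B,N,L$ depend only on $n,m,\Omega,M_0$. Choose $s\ge2N+n$ so large that
\begin{equation*}
\frac{8(L+2n)+2(B+n+1)}s\le\min\big\{\tfrac12,1-\vartheta\big\}.
\end{equation*}
Then choose $k_0$ so that all the preceding results hold for $k\ge k_0$. By interpolation, $\delta_1\le C_k\delta^{1-(B+n+1)/s}$. Let $\delta_0>0$ be small in terms of the constants $C_k$. There are two cases.

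\textbf{a)} $0<\delta\le\delta_0$. Take $J=\delta^{-8/s}\ge4$. Then $J^L\delta_1\le C_k\delta^\vartheta$, so Lemma \ref{lem_id} applies. Moreover $J^{L+2n}\delta_1^2\le C_k\delta^{3/2}$ and $J^{n+1-s/2}\le J^{-s/4}=\delta^2$. Lemma \ref{lem_frame} now gives
\begin{equation*}
\delta\le C_k\big(\delta^{-(1-\vartheta)}\epsilon+\delta^{3/2}\big).
\end{equation*}
We absorb the last term. Since $2-\vartheta\le1/\vartheta$, we get $\delta^{1/\vartheta}\le\delta^{2-\vartheta}\le C_k\epsilon$.

\textbf{b)} $\delta>\delta_0$. Fourier inversion and \eqref{eq_apriori} give $\delta\le CR^n\sup_{|\xi|\le R}|\mathcal F[p](\xi)|+CM_1/R$. Choose $R$ with $CM_1/R\le\delta_0/2$, and apply Lemma \ref{lem_low} with $\tau$ small. This yields $\delta\le C_k\epsilon$. Since $\delta\le2M_1$, we conclude that $\delta\le C_k\epsilon^\vartheta$.
\end{proof}

\begin{rem}
The estimates do not come from a blow-up of the measurements at the edge of the admissible set. Case a) uses only small fields and the beams with $|z|=1-2\delta^{8/s}$. Let $\epsilon_*$ be the supremum \eqref{eq_eps} restricted to these fields. The proof and Lemma \ref{lem_id} give the two-sided estimate
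\begin{equation*}
C_k^{-1}\delta^{1/\vartheta}\le\epsilon_*\le C_k\delta^\vartheta.
\end{equation*}
The Cauchy data of the beams even stay bounded as $|z|\to1$. Indeed, for $j\ge1$ the source $(\Delta+k^2)u_j$ in $\Omega$ is supported in $\Omega_0$. It equals $\rme^{\rmi(1+qj)\gamma kx_1}$ times a function with $\|\cdot\|_{j,N}\le C_kj^4$. Since $\Phi$ is smooth away from the origin, the Cauchy data of $u_j$ are $O(C_kj^{4-N/2})$.
\end{rem}

\begin{rem}
We have not tracked the size of $s$ and $k_0$, nor the dependence of $C_k$ on $k$. We do not treat the case where $V$ and $c$ are both unknown, or where $c$ vanishes in the region to be imaged. As in \cite{LSX2022}, the solutions are complex valued. The proof uses that $u^m$ is holomorphic in $u$, and it does not cover the Kerr nonlinearity $|u|^2u$.
\end{rem}

\subsection{Instability for small data}

We finally show that large amplitudes are needed in Theorem \ref{thm_c}, even if the full nonlinear map is known for small fields. The example adapts the oscillating complex potentials of Mandache \cite{M2001}.

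\begin{prop}\label{prop_small}
Let $k>0$, $s\ge1$ and $c_1,\psi\in C_c^\infty(\Omega)$. For $\lambda\ge2$ put $c_2=c_1+\lambda^{-s}\psi\rme^{\rmi\lambda x_1}$. There is $\tau>0$ such that for every integer $L\ge1$,
\begin{equation*}
\sup_{\|v\|_{L^\infty}\le\tau}\|\mathcal M_{0,c_1}(v)-\mathcal M_{0,c_2}(v)\|_{L^2(\partial\Omega)^2}=O(\lambda^{-L})\qquad(\lambda\to\infty).
\end{equation*}
\end{prop}

Here $c_2$ is bounded in $C^s$ and $\|c_1-c_2\|_{L^\infty}=\lambda^{-s}\|\psi\|_{L^\infty}$. Taking $\psi\neq0$ supported in $\{|c_1|\ge1/M_0\}$, we see that small data admit no H\"older estimate under \eqref{eq_apriori}.

\begin{proof}
For small $\tau$, the contraction principle solves \eqref{eq_LS} with the potential $c_1+t\psi\rme^{\rmi\lambda x_1}$, uniformly for $|t|\le1$ and $\lambda\ge2$. The solution has the form $\sum_it^iu^{[i]}$. By Cauchy's estimate, the $u^{[i]}$ with $i\ge1$ are uniformly bounded in $C^1(\overline\Omega)$. By interior regularity, $u^{[0]}$ is bounded in $C^\infty_{\rm loc}(\Omega)$.

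We claim that for $1\le i\le L$,
\begin{equation*}
u^{[i]}=\rme^{\rmi i\lambda x_1}a_i+O(\lambda^{-L})\quad\textrm{in }C^1(\overline\Omega),
\end{equation*}
where $a_i$ is supported in $\supp\psi$ and is bounded in $C^\infty$, uniformly in $\lambda$ and $v$. Put $W=mc_1(u^{[0]})^q$. Then $u^{[i]}+\Phi*(Wu^{[i]})=-\Phi*f_i$, where $f_i$ involves only lower coefficients. By induction, $f_i$ equals $\rme^{\rmi i\lambda x_1}$ times an amplitude of the stated kind, up to $O(\lambda^{-L})$ in $L^\infty$.

Conjugating $\Delta+k^2-W$ by $\rme^{\rmi i\lambda x_1}$ gives $-i^2\lambda^2$ plus a differential operator with coefficients $O(\lambda)$. A finite Neumann series therefore produces $a_i$ with $(\Delta+k^2-W)(\rme^{\rmi i\lambda x_1}a_i)=f_i+O(\lambda^{-L})$. Having compact support, $\rme^{\rmi i\lambda x_1}a_i$ solves the integral equation of $u^{[i]}$ up to $O(\lambda^{-L})$. Since $W$ is small, the claim follows.

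So the Cauchy data of $u^{[1]},\dots,u^{[L]}$ are $O(\lambda^{-L})$. For $t=\lambda^{-s}$, the remaining terms of the series are $O(\lambda^{-L})$ as well.
\end{proof}

\end{document}
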